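# Sharp Green function estimates for $\Delta+\Delta^{\alpha/2}$ in Lipschitz and uniform domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Kim, Song and Vondraček proved sharp estimates for the Green function of $\Delta+a^\alpha\Delta^{\alpha/2}$ in bounded $C^{1,1}$ open sets, uniformly for bounded $a$. We prove sharp estimates, with the same uniformity, in every bounded Lipschitz domain, and more generally in bounded uniform domains satisfying the capacity density condition. Our estimates involve only the jump kernel and the classical Green function of $\Delta$. They give closed formulas in all convex domains and polygons, and a necessary and sufficient condition for comparability with the classical Green function. We also construct a Lipschitz domain in which the Green functions for different values of $a$ are pairwise incomparable.

## 1. Introduction

Let $d\ge2$ and let $D\subset\mathbb R^d$ be a bounded open set of diameter $\ell$. Put $\delta(x)=\operatorname{dist}(x,D^c)$, and write $x\sim y$ if $x,y$ lie in the same component of $D$. Set
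$$r(x,y)=|x-y|\vee\delta(x)\vee\delta(y),\qquad 
\Gamma(x,y)=\begin{cases}|x-y|^{2-d},&d\ge3,\\ 1+\log\dfrac{r(x,y)}{|x-y|},&d=2.\end{cases}$$
Let $G$ be the Green function of $\Delta$ in $D$.

### Known results

Let $G_b$ be the Green function of $\Delta+b\Delta^{\alpha/2}$ in $D$, where $b=a^\alpha$. The main theorem of [CKSV] says that if $D$ is $C^{1,1}$, then, uniformly for $b\in(0,b_0]$,
$$G_b(x,y)\asymp(\mathbf 1_{x\sim y}+b\,\mathbf 1_{x\not\sim y})\,\Gamma(x,y)\,\frac{\delta(x)\delta(y)}{r(x,y)^2}.\tag{1.1}$$
(That paper also treats $d=1$, where boundary regularity is not an issue.) Kim, Song and Vondraček [KSV] extended this to subordinate Brownian motions with a Gaussian part. Explicit heat kernel estimates are known in $C^{1,1}$ sets [CKS] and in $C^{1,s}$ sets (see the introduction of [W]).

For rougher sets, the best results known to us are these.

* A boundary Harnack principle that is not scale invariant holds in all open sets [BKK, CW2].
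* Chen and Wang [CW1] proved the scale invariant principle in Lipschitz domains with interior cones of half-angle greater than $\arccos(1/\sqrt d)$. They showed that it fails in cones of that or smaller half-angle.
* Liang and Zhang [LZ] proved that positive solutions are comparable to classical harmonic functions near Lipschitz graphs of slope less than $1/\sqrt{d-1}$, and that this threshold is sharp.
* Wang [W] obtained, for a fixed operator, two-sided heat kernel estimates in all Lipschitz sets. They consist of a diffusion term and a jump term. Both are expressed through the survival probabilities of the jump diffusion itself, which are not evaluated for general Lipschitz sets.

We determine the boundary behaviour of $G_b$ from classical data, with no restriction on angles, uniformly in $b$, and for boundaries that may be fractal.

### Setting

**Operators.** Let $\psi(\lambda)=\int_0^\infty(1-e^{-\lambda s})\mu(s)\,ds$ be finite, with $\mu$ completely monotone. Put
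$$p_s(\rho)=(4\pi s)^{-d/2}e^{-\rho^2/4s},\qquad j(\rho)=\int_0^\infty p_s(\rho)\mu(s)\,ds.$$
Assume that for some $0<\alpha_0\le\alpha<2$,
$$c\,(t/s)^{d+\alpha_0}\le j(s)/j(t)\le C\,(t/s)^{d+\alpha},\qquad 0<s\le t\le1.\tag{J}$$
From now on $G_b$ is the Green function in $D$ of $L_b=\Delta-b\,\psi(-\Delta)$, with zero exterior condition. The operator $L_b$ generates a Lévy process $X$ with jump kernel $b\,j(|x-y|)$. We write $\tau_V$ for its exit time from $V$.

The operator of [CKSV] is the case $\psi(\lambda)=\lambda^{\alpha/2}$, where $j(\rho)=c_{d,\alpha}\rho^{-d-\alpha}$. Relativistic and mixed stable jump parts are also covered.

**Sets.** A domain is *uniform* if any two points $x,y$ are joined in it by a curve of length at most $C|x-y|$ such that, for each point $z$ of the curve, one of the two subarcs ending at $z$ has length at most $C\delta(z)$.

We call $D$ *admissible* if it is a finite union of bounded uniform domains with disjoint closures and satisfies the capacity density condition
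$$\operatorname{cap}\big(\overline B(\xi,t)\setminus D,\,B(\xi,2t)\big)\ge c\,t^{d-2},\qquad \xi\in\partial D,\ 0<t\le\ell .$$
Bounded Lipschitz open sets, bounded NTA domains and the Koch snowflake are admissible.

### Results

Fix a point $o_i$ in each component. Put $g=1\wedge\sum_iG(\cdot,o_i)$, with $g=0$ off $D$, and
$$h_x(t)=\sup_{B(x,t)}g,\qquad \varphi_{x,t}(z)=\int_{B(x,t)}G(z,w)\,dw .$$
For $x\in D$ and $0<t\le\ell$ define
$$S_x(t)=\varphi_{x,t}(x)+b\int_{\delta(x)<|z-x|<t}\varphi_{x,t}(z)\,j(|z-x|)\,S_x\big(\tfrac12|z-x|\big)\,dz,\tag{1.2}$$
$$P_x(t)=\frac1{h_x(t)}\Big(g(x)+b\int_{\delta(x)}^{t\vee\delta(x)}h_x(s)j(s)S_x(s)\,s^{d-1}ds\Big).\tag{1.3}$$
Formula (1.2) is a finite recursion. The integral is empty for $t\le\delta(x)$, and it uses $S_x$ only on $(\delta(x)/2,t/2)$. Thus $S_x(t)$ and $P_x(t)$ are polynomials in $b$ with nonnegative coefficients built from $G$ and $j$.

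**Theorem 1.** *Let $D$ be admissible and $b_0>0$. For all $b\in(0,b_0]$ and all distinct $x,y\in D$, with $r=r(x,y)$,*
$$G_b(x,y)\asymp \mathbf 1_{x\sim y}\,\Gamma(x,y)\,P_x(r)P_y(r)+b\,j(r)\,S_x(r)S_y(r).\tag{1.4}$$
*Moreover, for $\delta(x)\le t\le\ell$,*
$$\mathbb E_x\tau_{D\cap B(x,t)}\asymp S_x(t)\asymp\int_0^t sP_x(s)\,ds.\tag{1.5}$$
*The constants depend only on $D$, the points $o_i$, $\psi$ and $b_0$.*

The recursion can often be solved in closed form. Put
$$\Theta_x(t)=\frac{h_x(t)}{t^2}\int_0^t\frac{s\,ds}{h_x(s)},\qquad Q(x,y)=r^{d+2}j(r)\,\Theta_x(r)\Theta_y(r),\quad r=r(x,y).$$

**Corollary 2.** *Let $D$ be admissible.*

(a) *If $g\asymp\delta$, then (1.1) holds uniformly for $b\in(0,b_0]$. Conversely, if (1.1) holds for one $b>0$, then $g\asymp\delta$.*

(b) *Suppose $D$ is connected. Then $G_b\asymp G$ for one $b>0$ if and only if*
$$\sup_{x}\int_{\delta(x)}^\ell t^{d+1}j(t)\Theta_x(t)\,dt<\infty\quad\text{and}\quad\sup_{x\ne y}Q(x,y)<\infty .\tag{1.6}$$
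*In that case $G_b\asymp G$ uniformly for $b\in(0,b_0]$.*

Part (a) contains the theorem of [CKSV] for $d\ge 2$. It applies in all $C^{1,\mathrm{Dini}}$ sets, where $g\asymp\delta$ by [Wi]. Condition (1.6) holds if $h_x(t)\le C(t/s)^ph_x(s)$ for $s\le t$ and some $p<2$. This is the subquadratic growth used in [LZ].

**Corollary 3.** *Let $D$ be a bounded convex domain in $\mathbb R^d$, or a simple polygon in $\mathbb R^2$. Then, uniformly for $b\in(0,b_0]$,*
$$G_b(x,y)\asymp G(x,y)\big(1+b\,Q(x,y)\big).$$
*In a polygon, let $\varrho(x)$ be the distance from $x$ to the nearest vertex, and let $\omega$ be the angle there. Then for $\delta(x)\le t\le\ell$,*
$$\Theta_x(t)\asymp\begin{cases}1,&\omega>\pi/2,\\ 1+\log^+(t/\varrho(x)),&\omega=\pi/2,\\ (1\vee t/\varrho(x))^{\pi/\omega-2},&\omega<\pi/2.\end{cases}$$

In a general Lipschitz domain the recursion cannot be truncated.

**Theorem 4.** *Let $d=2$ and $\psi(\lambda)=\lambda^{\alpha/2}$ with $1<\alpha<2$. There is a bounded Lipschitz domain such that*
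$$\sup_{x\ne y}\frac{G_{b'}(x,y)}{G_b(x,y)}=\infty\qquad\text{for all }0<b<b'.$$
*In particular, in this domain $G_b$ is not comparable to any expression $\sum_{n=0}^Nb^nc_n(x,y)$ with $c_n\ge0$ and $N$ fixed.*

**Method.** We start from the observation of Song and Vondraček [SV] that a killed subordinate process is obtained by resurrecting the subordinate killed process. This gives a positive series for $G_b$ (Section 3). Sections 4 and 5 estimate $G_b$ through the occupation times of balls. Section 6 shows that these occupation times satisfy (1.2) up to a factor $1+O(t^\varepsilon)$. This precision is needed because a constant lost at each scale would accumulate. We use no Harnack or boundary Harnack principle for $L_b$.

**Conventions.** Constants in $\lesssim$ and $\asymp$ have the dependence stated in Theorem 1. All radii are at most a fixed multiple of $\ell$; condition (J) extends to this range. Kernels also denote the corresponding integral operators on $D$, and $\|\cdot\|$ is the supremum norm. When $x$ is fixed we write
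$$B_t=D\cap B(x,t),\qquad h=h_x,\qquad m(t)=t^{d-2}h(t).$$
By (J),
$$j(2t)\asymp j(t),\qquad t^{d+2}j(t)\lesssim t^{2-\alpha},\qquad \int_t^\infty j(s)s^{d-1}ds\lesssim t^dj(t).\tag{1.7}$$

## 2. Estimates for the Laplacian

Let $W$ be Brownian motion with generator $\Delta$. Let $\zeta$ be its exit time from $D$, and $p^D_s$ the Dirichlet heat kernel. We use three classical facts about admissible sets. They hold for some $\kappa\in(0,1/32]$ and $\gamma\in(0,1\wedge(2-\alpha))$.

**(C1)** For $x\in\overline D$, the set
$$\mathcal N_x(t)=\{w\sim x:\ \kappa t<|w-x|<t,\ \delta(w)>\kappa t\}$$
contains a closed ball of radius $\kappa t$. (For $x\in\partial D$, use the component adjacent to $x$.) Also $h_x(2t)\lesssim h_x(t)$, and $g(w)\asymp h_x(t)$ whenever $|w-x|\lesssim t\lesssim\delta(w)$.

**(C2)** We have $h_x(s)\lesssim(s/t)^\gamma h_x(t)$ for $\delta(x)\le s\le t$. For all $s>0$,
$$\mathbb P_z(\zeta>s)\lesssim(\delta(z)/\sqrt s)^\gamma,\qquad\text{and}\qquad \mathbb P_z(\zeta\le s)\ge c\ \text{ if }\delta(z)\le\sqrt s .$$

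**(C3)** With $r=r(x,y)$,
$$G(x,y)\asymp\mathbf 1_{x\sim y}\,\Gamma(x,y)\,\frac{g(x)g(y)}{h_x(r)h_y(r)}.$$

Fact (C1) combines the corkscrew and Harnack chain properties with the Carleson estimate [Ai]. Fact (C2) is the standard boundary decay under the capacity density condition [An]. Fact (C3) is the estimate of Bogdan [Bo] and Hansen [Ha].

We recall why (C3) holds in every dimension $d\ge2$. When $r\lesssim\delta(x)\wedge\delta(y)$, it is the interior estimate $G\asymp\Gamma$, which in the plane uses the capacity density condition (see [AH]). The general case follows by applying the boundary Harnack principle [Ai] in each variable, moving $x$ and $y$ to corkscrew points at scale $r$.

By (C1), $h_x(t)\asymp g(x)$ for $t\lesssim\delta(x)$, and $h_x(t)\asymp h_y(t)$ for $|x-y|\lesssim t$.

**Lemma 5.** *Fix $x\in\overline D$.*

(a) *We have $\|G\mathbf 1_{\{\delta<s\}}\|\lesssim s^2$, $\|G(\delta^{-\alpha}\mathbf 1_{\{\delta<s\}})\|\lesssim s^{2-\alpha}$ and $G(\delta^{-\alpha})\lesssim\delta^\gamma$. For $t\ge\delta(x)$,*
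$$\big\|G\big(j(|\cdot-x|)\mathbf 1_{D\setminus B_t}\big)\big\|\lesssim t^2j(t).$$

(b) *If $t\ge2\delta(x)$, $z\in B_{t/2}$ and $|y-x|\ge t$, then $G(y,z)\lesssim g(z)/m(t)$. For any $t$, if $z\in B_t$, $y\in B_{2t}$, $y\sim z$ and $\delta(y)>\kappa t$, then $G(y,z)\gtrsim g(z)/m(t)$.*

(c) *If $s\ge\delta(x)$ and $f\ge0$ vanishes off $B_s$, then $Gf(y)\lesssim\|Gf\|\,m(s)/m(t)$ whenever $|y-x|\ge t$.*

(d) $\int_DG(z,w)G(w,y)\,dw\lesssim r(z,y)^\gamma\,G(z,y)$.

*Proof.* (a) Let $f=G\mathbf 1_{\{\delta<s\}}$. By the Markov property,
$$f(y)\le\mathbb E_y[\zeta\wedge s^2]+\mathbb P_y(\zeta>s^2)\|f\|.$$
By the strong Markov property, $\|f\|$ is the supremum of $f$ over $\{\delta\le s\}$. So (C2) gives $\|f\|\le s^2+(1-c)\|f\|$. Using the display again, $f(y)\lesssim s^2(1\wedge\delta(y)/s)^\gamma$.

The next two bounds follow by summing over dyadic $s$. For the last, $B_\rho\subset\{\delta<2\rho\}$ when $\rho\ge\delta(x)$. The sum of $\rho^2j(\rho)$ over $\rho=2^it\le\ell$ is $\lesssim t^2j(t)$ by (J).

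(b) In the first case $r(y,z)\asymp|y-z|\asymp|y-x|$. Since $g(y)\le h_y(r(y,z))$, (C3) gives $G(y,z)\lesssim g(z)/m(|y-x|)$. In the second case $\Gamma(y,z)\gtrsim t^{2-d}$, $g(y)\asymp h(t)$, and both factors in the denominator of (C3) are $\lesssim h(t)$.

(c) If $t\le2s$, or if $B_s$ meets two components (so that $s\gtrsim1$), then $m(s)/m(t)\gtrsim1$ and there is nothing to prove. Otherwise choose $y_0\in\mathcal N_x(s)$. By (b),
$$m(t)\,Gf(y)\lesssim\int gf\lesssim m(s)\,Gf(y_0).$$

(d) We may assume $z\sim y$. Put $r=r(z,y)$. By symmetry it suffices to integrate over $|w-z|\le|w-y|$, where $|w-y|\ge|z-y|/2$.

If $|w-z|\le2r$, then $r(w,y)\asymp r$ and $\Gamma(w,y)\lesssim\Gamma(z,y)$. By (C3),
$$\frac{G(z,w)G(w,y)}{G(z,y)}\lesssim\frac{g(w)}{g(z)}G(z,w)\lesssim\Gamma(z,w).$$
This region contributes $O(r^2)$.

If $\rho=|w-z|>2r$, then by (C3) and (C2) the same ratio is
$$\lesssim r^{d-2}\rho^{4-2d}\,h_z(r)^2/h_z(\rho)^2\lesssim\rho^{2-d}(r/\rho)^\gamma.$$
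This region contributes $O(r^\gamma)$. ∎

## 3. A positive series for $G_b$

We use the following standard properties of the killed process (see [CKSV, KSV]). The kernel $G_b$ is symmetric and continuous off the diagonal. The function $G_bf$ is bounded and continuous in $D$ for bounded $f$. The function $G_b(\cdot,y)$ is excessive, and $G_b(x,y)=\mathbb E_xG_b(X_{\tau_V},y)$ for open $V\subset D$ with $y\notin\overline V$. We also use Dynkin's formula and the Lévy system formula.

The function $\Phi(\lambda)=\lambda+b\psi(\lambda)$ is a complete Bernstein function with drift $1$. Hence [SSV]
$$\frac1{\Phi(\lambda)}=\int_0^\infty e^{-\lambda s}v(s)\,ds,\qquad v(s)=\int_{[0,\infty)}e^{-\theta s}\,\nu(d\theta),$$
for a probability measure $\nu$. Define symmetric kernels on $D$ by
$$R(z,w)=\int_0^\infty p^D_s(z,w)v(s)\,ds,\qquad q(z,w)=b\int_0^\infty\big(p_s(|z-w|)-p^D_s(z,w)\big)\mu(s)\,ds .$$
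If $\Lambda=-\Delta_D$ denotes the Dirichlet Laplacian, then $R=\Phi(\Lambda)^{-1}$.

**Lemma 6.** *There are $\varepsilon,c_0>0$, independent of $b\le b_0$, such that the following hold.*

(a) *$G\lesssim R\le G$, and $R(z,w)\ge(1-Cr(z,w)^\varepsilon)\,G(z,w)$.*

(b) *$q(z,w)\asymp b\,j(r(z,w))$ and $q\mathbf 1\lesssim\delta^{-\alpha}$. With $\rho=|z-w|$,*
$$|q(z,w)-b\,j(\rho)|\lesssim b\,j(\rho)\,(\delta(w)/\rho)^{\gamma/2}.\tag{3.1}$$

(c) $Rq\mathbf 1\le1-c_0$.

(d) *For every $x\in D$, the function $u=G_b(x,\cdot)$ satisfies, almost everywhere,*
$$u=\sum_{n\ge0}(Rq)^nR(x,\cdot)=R(x,\cdot)+Rqu.\tag{3.2}$$
*Moreover $\|G_bf\|\lesssim\|Gf\|$ for bounded $f\ge0$.*

*Proof.* (a) Since $\psi(|\xi|^2)=\int(1-\cos\xi\cdot z)j(|z|)\,dz$, (J) gives $\psi(\lambda)\lesssim\lambda^{\alpha/2}$ for $\lambda\ge1$. The function $1-v$ is nonnegative and increasing, so
$$e^{-1}s\,(1-v(s))\le\int_0^\infty e^{-t/s}(1-v(t))\,dt=s-\frac1{\Phi(1/s)}\le bs^2\psi(1/s).$$
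Thus $1-v(s)\lesssim s^{1-\alpha/2}$. Jensen's inequality gives $v(ns)\ge v(s)^n$, so $v\gtrsim1$ on bounded intervals.

Next, $\int_0^\infty s\,p_s^D(z,w)\,ds=\int_D G(z,y)G(y,w)\,dy$. Since $v$ is convex and decreasing, Jensen's inequality and Lemma 5(d) give
$$R(z,w)\ge v\big(Cr(z,w)^\gamma\big)\,G(z,w).$$
Together with $v\le 1$, this proves (a).

(b) Put $r=r(z,w)$ and $k_s=p_s(|z-w|)-p_s^D(z,w)$. Hunt's formula gives
$$k_s=\mathbb E_z\big[p_{s-\zeta}(|W_\zeta-w|);\ \zeta<s\big]\le\sup_{s'\le s}p_{s'}(\delta(w)).$$
The same bound holds with $\delta(z)$, and $k_s\le p_s(|z-w|)$. The function $s\mapsto p_s(r)$ increases for $s\le r^2/2d$, so $k_s\le p_s(r)$ in that range. For larger $s$, $k_s\le p_s(0)\lesssim p_s(r)$. Hence $q\lesssim bj(r)$, and (1.7) gives $q\mathbf 1\lesssim\delta^{-\alpha}$.

For the lower bound, let $\xi\in\partial D$ be nearest to $z$. By (C2), for a large constant $K$ and all $z'\in B(\xi,\sqrt{s/3})$,
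$$\mathbb P_{z'}\big(\zeta\le s/3,\ |W_{s/3}-\xi|<K\sqrt s\big)\gtrsim1.$$
Count the paths that lie in $B(\xi,\sqrt{s/3})$ at time $s/3$, meet $D^c$ during $[s/3,2s/3]$, and lie in $B(\xi,K\sqrt s)$ at time $2s/3$. This gives
$$k_s\gtrsim s^{d/2}\,p_{s/3}(2r+K\sqrt s)^2\gtrsim p_s(Cr).$$
So $q\gtrsim bj(Cr)\gtrsim bj(r)$.

Finally,
$$p_s^D(z,w)\lesssim s^{-d/2}\,\mathbb P_w(\zeta>s/2)\lesssim s^{-d/2}(\delta(w)/\sqrt s)^\gamma.$$
The geometric mean of this bound and $p^D_s(z,w)\le p_s(\rho)$ gives $p_s^D(z,w)\lesssim(\delta(w)/\rho)^{\gamma/2}p_s(\rho/2)$. Integrating against $b\mu$ proves (3.1).

(c) For bounded $f$, the function $Rf$ is continuous. So is $Rqf$: by (b) and Lemma 5(a), it is the uniform limit of $R(\mathbf 1_{\{\delta\ge s\}}qf)$ as $s\to0$.

We have $q\mathbf 1\le b\int_0^\infty(\mathbf 1-e^{-s\Lambda}\mathbf 1)\mu(s)\,ds$. By Tonelli's theorem and the spectral theorem, almost everywhere,
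$$Rq\mathbf 1\le\frac{b\psi}{\Phi}(\Lambda)\mathbf 1=\mathbf 1-\int\Lambda(\Lambda+\theta)^{-1}\mathbf 1\,\nu(d\theta)=1-\mathbb E_\cdot v(\zeta).$$
Now $\mathbb E_zv(\zeta)\ge v(\mathbb E_z\zeta)\gtrsim1$. Continuity gives (c) everywhere.

(d) The Dirichlet form of $X$ killed outside $D$ has domain $H_0^1(D)$ and equals
$$\langle\nabla u_1,\nabla u_2\rangle+b\int_0^\infty\langle u_1-e^{s\Delta}u_1,u_2\rangle\,\mu(s)\,ds .$$
The form of $\Phi(\Lambda)$ has the same domain and the same expression, with $e^{-s\Lambda}$ in place of $e^{s\Delta}$. For $u_1,u_2\ge0$, the second form minus the first is $\langle qu_1,u_2\rangle$.

Take $u_1=G_bf$ and $u_2=Rf'$ with $f,f'\ge0$ bounded. Then
$$\langle G_bf,f'\rangle-\langle f,Rf'\rangle=\langle qG_bf,Rf'\rangle .$$
So $G_bf=Rf+RqG_bf$, and by continuity this holds everywhere. By (c) we may iterate to get $G_bf=\sum_n(Rq)^nRf$ and $\|G_bf\|\le c_0^{-1}\|Gf\|$. The kernels $(Rq)^nR$ are symmetric, so (3.2) follows. ∎

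## 4. Estimates with one point near the boundary

Fix $x\in D$, and translate so that $x=0$. Put $\delta_0=\delta(x)$, $t_k=2^k\delta_0$ and $u=G_b(x,\cdot)$. Define
$$T(t)=\int_{B_t}u,\qquad M(t)=\sup_{|w|\ge t}u(w),$$
$$U(t)=g(x)+b\int_{\delta_0}^{t\vee\delta_0}h(s)j(s)T(s)s^{d-1}ds,\qquad \Pi(t)=\frac{U(t)}{h(t)}.$$
We add the subscript $x$ when needed.

**Lemma 7.** *We have*
$$G(x,\cdot)\lesssim u\le G(x,\cdot)+C\delta_0^{2-d},\qquad qu\lesssim\delta_0^{2-d}\,\delta^{-\alpha},\tag{4.1}$$
$$T(2t)\asymp T(t)\asymp\mathbb E_x\tau_{B_t}\quad(t\ge\kappa\delta_0),\qquad T(\delta_0)\asymp\delta_0^2,\tag{4.2}$$
$$U(2t)\asymp U(t)\quad(t>0),\qquad b\,t^dj(t)T(t)\lesssim\Pi(t)\quad(t\ge\delta_0).\tag{4.3}$$

*Proof.* For $w\in B_{\delta_0/2}$, Lemma 6(b) gives $q(z,w)\asymp q(z,x)$. The integral of $G(x,\cdot)$ over this ball is $\asymp\delta_0^2$, and off the ball $G(x,\cdot)\lesssim\delta_0^{2-d}$. Hence $qG(x,\cdot)\lesssim\delta_0^{2-d}q\mathbf 1$. By (3.2) and Lemma 6(c),
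$$0\le u-R(x,\cdot)\lesssim\delta_0^{2-d}\sum_{n\ge1}(Rq)^n\mathbf 1\lesssim\delta_0^{2-d}.$$
This gives (4.1) and $T(\delta_0)\asymp\delta_0^2$.

Let $0\le\chi\le1$ be a smooth cut-off at scale $t$, with $\chi(0)=0$ and $\chi=1$ off $B(0,t)$. Then $|L_b\chi|\lesssim t^{-2}$. With $\tau=\tau_{B_t}$, Dynkin's formula gives $\mathbb P_x(X_\tau\in D)\lesssim t^{-2}\mathbb E_x\tau$. By Lemmas 6(d) and 5(a), $\|G_b\mathbf 1_{B_{2t}}\|\lesssim t^2$ for $t\ge\kappa\delta_0$. Therefore
$$T(2t)\le\mathbb E_x\tau+\mathbb P_x(X_\tau\in D)\,\|G_b\mathbf 1_{B_{2t}}\|\lesssim\mathbb E_x\tau\le T(t).$$
This proves (4.2).

For $t\le2\delta_0$, (4.3) follows from $T(4\delta_0)\lesssim\delta_0^2$ and (1.7). For $t\ge2\delta_0$, both $U(2t)-U(t)$ and $U(t)-U(t/2)$ are comparable to $b\,t^dj(t)h(t)T(t)$, which gives (4.3). ∎

**Proposition 8.**

(a) *$M(t)\lesssim U(t)/m(t)=t^{2-d}\Pi(t)$ for $t\ge\kappa\delta_0$.*

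(b) *$u(w)\gtrsim t^{2-d}\Pi(t)$ if $w\in B_{2t}$, $w\sim x$ and $\delta(w)>\kappa t$.*

(c) *$T(t)\asymp\int_0^ts\,\Pi(s)\,ds\gtrsim t^2\Pi(t)$ for $t\ge\delta_0$.*

*Proof.* (a) By (4.1), $M$ is finite and (a) holds for $\kappa\delta_0\le t\le2\delta_0$. By monotonicity and doubling, it remains to treat $t=t_k$ with $k\ge1$.

Put $f=q(u\mathbf 1_{B_{t_k}})$. By (3.2) and Lemma 6(c), almost everywhere,
$$u\le G(x,\cdot)+Gf+(1-c_0)M(t_k).$$
Take the supremum over $|y|\ge t_k$ and use Lemma 5(b):
$$M(t_k)\lesssim\frac{g(x)}{m(t_k)}+\sup_{|y|\ge t_k}Gf(y).$$
By (4.1) and Lemma 6(b),
$$f(z)\lesssim\begin{cases}\delta_0^{2-d}\delta(z)^{-\alpha},&|z|<t_1,\\ b\,j(t_i)T(t_i)+M(t_i)\,\delta(z)^{-\alpha},&t_{i+1}\le|z|<t_{i+2},\ \ 0\le i<k,\\ b\,j(|z|)\,T(t_k),&|z|\ge t_{k+1}.\end{cases}$$
For the middle line, we split the integral defining $f$ at $|w|=t_i$.

Apply Lemma 5(a),(c) to each piece in the first two lines, and Lemma 5(a) to the last. With $N_k=m(t_k)M(t_k)$, we obtain
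$$N_k\lesssim g(x)+b\sum_{i=0}^kt_i^dj(t_i)h(t_i)T(t_i)+\sum_{i=0}^{k-1}t_i^{2-\alpha}N_i\lesssim U(t_k)+\sum_{i=0}^{k-1}t_i^{2-\alpha}N_i .$$
The function $U$ is nondecreasing and $\sum_{i<k}t_i^{2-\alpha}\lesssim1$. The discrete Gronwall inequality gives $N_k\lesssim U(t_k)$.

(b) By (3.2), Lemma 6(a) and Lemma 5(b),
$$m(t)\,u(w)\gtrsim g(x)+\int_{\{z\in B_t:\ z\sim x\}}g(z)\,qu(z)\,dz .$$
This holds for almost every such $w$, and hence for all of them by continuity. If $\delta_0\le s\le t$ and $z\in\mathcal N_x(s)$, then $g(z)\asymp h(s)$, and $qu(z)\gtrsim bj(s)T(s)$ by Lemma 6(b). Also
$$|\mathcal N_x(s)|\gtrsim s^d,\qquad \int_0^\infty\mathbf 1_{\mathcal N_x(s)}(z)\,\frac{ds}s\le\log\frac1\kappa.\tag{4.4}$$
Integrating with respect to $ds/s$ gives $m(t)u(w)\gtrsim U(t)$.

(c) The upper bound follows from (a), polar coordinates and $T(\delta_0)\asymp\delta_0^2\asymp\int_0^{\delta_0}s\Pi(s)\,ds$. The lower bound follows from (b) and (4.4). The last inequality holds because $\Pi\asymp\Pi(t)$ on $[t/2,t]$. ∎

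## 5. Estimates with both points near the boundary

For Lipschitz sets and fixed $b$, the next statement is the Green function counterpart of the two-term estimate in [W]. The use of cut-off functions in Dynkin's formula, here and in Lemma 7, is as in [BKK].

**Proposition 9.** *With $r=r(x,y)$,*
$$G_b(x,y)\asymp\mathbf 1_{x\sim y}\,\Gamma(x,y)\,\Pi_x(r)\Pi_y(r)+b\,j(r)\,T_x(r)T_y(r).$$

*Proof.* Put $\rho=|x-y|$ and $u_y=G_b(\cdot,y)$.

Suppose first that $\rho<r/2$. Then $x\sim y$ and $\delta(x),\delta(y)\in[r/2,r]$. So $\Pi_x(r)\asymp\Pi_y(r)\asymp1$, and the second term is $\lesssim r^{2-d}\le\Gamma(x,y)$. By (4.1) and (C3), both sides are comparable to $\Gamma(x,y)$.

From now on $r/2\le\rho\le r$, so $\Gamma(x,y)\asymp r^{2-d}$. Let $\tau$ be the exit time from $D\cap B(x,\rho/4)$. Then $G_b(x,y)=\mathbb E_xu_y(X_\tau)$.

*Lower bound.* Jumps into $B(y,\rho/4)$ give, by the Lévy system formula and (4.2),
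$$G_b(x,y)\ge b\,j(2\rho)\,\mathbb E_x\tau\;T_y(\rho/4)\gtrsim b\,j(r)T_x(r)T_y(r).$$

If $x\sim y$, take a closed ball $F\subset\mathcal N_x(r)$ of radius $\kappa r$. By Proposition 8(b), $u_y\gtrsim r^{2-d}\Pi_y(r)$ on $F$, and $G_b\mathbf 1_F(x)\gtrsim r^2\Pi_x(r)$. Since $\|G_b\mathbf 1_F\|\lesssim r^2$,
$$u_y\gtrsim r^{-d}\,\Pi_y(r)\,G_b\mathbf 1_F\quad\text{on }F.$$
As $u_y$ is excessive, the strong Markov property at the hitting time of $F$ extends this inequality to $D$. At the point $x$ it gives $G_b(x,y)\gtrsim r^{2-d}\Pi_x(r)\Pi_y(r)$.

*Upper bound when $x\not\sim y$.* Here $r\asymp1$. The process can pass from the component of $x$ to the rest of $D$ only by a jump of size $\gtrsim1$. The Lévy system formula at the exit time from that component gives $G_b(x,y)\lesssim bT_x(\ell)T_y(\ell)$. Now apply (4.2).

*Upper bound when $x\sim y$.* Let $A=\{w:\rho/4\le|w-x|\le\rho/2\}$. By Proposition 8(a), $u_y\lesssim r^{2-d}\Pi_y(r)$ on $A$.

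Take a smooth cut-off $0\le\chi\le1$ at scale $\rho$, equal to $1$ on $A$ and supported in $\{\rho/8<|w-x|<\rho\}$. Then $|L_b\chi|\lesssim r^{-2}$ everywhere, and $|L_b\chi|\lesssim br^dj(r)$ on $B(x,\rho/16)$. Dynkin's formula, Proposition 8(a) and (4.3) give
$$\mathbb P_x(X_\tau\in A)\lesssim r^{d-2}M_x(\rho/16)+b\,r^dj(r)T_x(r)\lesssim\Pi_x(r).$$
So exits into $A$ contribute $\lesssim r^{2-d}\Pi_x(r)\Pi_y(r)$.

By the Lévy system formula and (1.7), the remaining exits contribute
$$\lesssim b\,T_x(r)\int_{|w-x|>\rho/2}j(|w-x|)\,u_y(w)\,dw\lesssim b\,T_x(r)\,j(r)\big(T_y(r)+r^dM_y(r)\big).$$
Finally, $r^dM_y(r)\lesssim T_y(r)$ by Proposition 8(a),(c). ∎

## 6. Proof of Theorem 1

We return to the notation of Section 4. Write $\varphi_t=\varphi_{x,t}=G\mathbf 1_{B_t}$, and put
$$\widehat T(t)=\varphi_t(x)+b\int_{\delta_0<|z|<t}\varphi_t(z)\,j(|z|)\,T(|z|/2)\,dz .$$

**Proposition 10.** *There is $\varepsilon>0$ such that $|\log(T(t)/\widehat T(t))|\lesssim t^\varepsilon$ for $\delta_0\le t\le\ell$.*

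*Proof.* We decrease $\varepsilon$ finitely many times below. Define
$$q_0(z,w)=b\,j(|z|)\,\mathbf 1_{\{|z|>\delta_0,\ |w|<|z|/2\}}.$$
Where $q_0\ne0$ we have $r(z,w)\le2|z|$, so $q_0\lesssim q$. By the definition of $\widehat T$ and by (3.2),
$$\widehat T(t)=\varphi_t(x)+\int_{B_t}\varphi_t\,q_0u,\qquad T(t)=R\mathbf 1_{B_t}(x)+\int_D(R\mathbf 1_{B_t})\,qu .\tag{6.1}$$
Since $G\lesssim R$, it follows that
$$\widehat T(t)\lesssim\varphi_t(x)+\int_D\varphi_t\,qu\lesssim T(t).\tag{6.2}$$

By doubling, there is $N\ge1$ with $m(t)\lesssim(t/s)^Nm(s)$ for $s\le t$. Put $\eta=(2-\alpha)/(2N)$, and choose $t_*>0$ with $t_*^\eta\le1/2$. In Steps 1–3 we assume $\delta_0\le t\le t_*$.

*Step 1: localization.* For $|z|\ge t$, splitting the integral at $|w|=t/2$ gives
$$qu(z)\lesssim b\,j(|z|)\,T(t)+M(t/2)\,\delta(z)^{-\alpha}.$$
By symmetry, $\int\varphi_tf=\int_{B_t}Gf$. By Proposition 8, $t^dM(t/2)\lesssim T(t)$. So Lemma 5(a) gives
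$$\int_{D\setminus B_t}\varphi_t\,qu\lesssim\big(t^{d+2}j(t)+t^\gamma\big)T(t).$$
On $B_t$, Lemma 6(a) gives $0\le\varphi_t-R\mathbf 1_{B_t}\lesssim t^\varepsilon\varphi_t$. Hence, by (6.1) and (6.2),
$$|T(t)-\widehat T(t)|\le Ct^\varepsilon T(t)+\int_{B_t}\varphi_t\,|qu-q_0u|.\tag{6.3}$$

*Step 2: comparison of the kernels.* For $z\in B_t$ and $\rho=|z|\vee\delta_0$, we claim that
$$|qu-q_0u|(z)\lesssim\rho^{\eta\gamma/2}\,qu(z)+\rho^{-N\eta}\,\frac{U(\rho)}{m(\rho)}\,\delta(z)^{-\alpha}.\tag{6.4}$$
Put $\sigma=\rho^{1+\eta}\le\rho/2$. Then
$$\frac{U(\sigma\vee\delta_0)}{m(\sigma\vee\delta_0)}\le\frac{U(\rho)}{m(\sigma)}\lesssim\rho^{-N\eta}\,\frac{U(\rho)}{m(\rho)}.\tag{6.5}$$

If $\sigma\le\delta_0$, the left side of (6.5) is comparable to $\delta_0^{2-d}$. Then (6.4) follows from $q_0\lesssim q$ and (4.1).

If $\sigma>\delta_0$, then $\rho=|z|$. The points $w$ with $|w|\ge\sigma$ contribute $\lesssim M(\sigma)\,q\mathbf 1(z)$. By Proposition 8(a) and (6.5), this is bounded by the last term of (6.4).

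For $|w|<\sigma$ we have $\delta(w)\le2\sigma$ and $\big||z-w|-\rho\big|\le\sigma$. Differentiating the definition of $j$ gives $s|j'(s)|\lesssim j(s/2)\lesssim j(s)$. Together with (3.1), this gives
$$|q(z,w)-q_0(z,w)|\lesssim(\sigma/\rho)^{\gamma/2}\,b\,j(\rho)\lesssim\rho^{\eta\gamma/2}\,q(z,w).$$
This proves (6.4).

*Step 3: summing the errors.* By (6.2), the first term of (6.4) contributes $\lesssim t^{\eta\gamma/2}T(t)$ to (6.3).

For the second term, let $s=t_i\le t$ and consider the points $z$ with $s\le\rho<2s$. They lie in $B_{2s}$. By Lemma 5(a),(c) and Proposition 8(c),
$$\begin{aligned}\frac{U(s)}{m(s)}\int_{B_{2s}}\varphi_t\,\delta^{-\alpha}
&=\frac{U(s)}{m(s)}\int_{B_t}G(\delta^{-\alpha}\mathbf 1_{B_{2s}})
\lesssim s^{2-\alpha}\int_{B_t}\frac{U(s)}{m(|y|\vee s)}\,dy\\
&\lesssim s^{2-\alpha}\Big(s^2\Pi(s)+\int_s^ts'\,\Pi(s')\,ds'\Big)\lesssim s^{2-\alpha}\,T(t).\end{aligned}$$
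Multiply by $s^{-N\eta}$ and sum over $i$. The total is $\lesssim t^{(2-\alpha)/2}T(t)$.

Thus $|T(t)-\widehat T(t)|\le Ct^\varepsilon T(t)$. After decreasing $t_*$ so that $Ct_*^\varepsilon\le1/2$, the proposition follows for $t\le t_*$.

*Step 4: large radii.* Let $t\ge t':=t_*\vee\delta_0$. We have $\widehat T(t')\asymp T(t')$. This follows from Step 3 if $\delta_0\le t_*$; otherwise both are comparable to $\delta_0^2$. The function $\widehat T$ is nondecreasing, $T$ is doubling, and $t'\gtrsim1$. So $\widehat T(t)\gtrsim T(t)$. With (6.2), this gives $|\log(T(t)/\widehat T(t))|\lesssim1\lesssim t^\varepsilon$. ∎

**Proof of Theorem 1.** Put
$$E_k=\sup\big\{|\log(T(t)/S_x(t))|:\ \delta_0/2\le t\le t_k\wedge\ell\big\}.$$
On $[\delta_0/2,\delta_0]$ we have $S_x(t)=\varphi_t(x)\asymp\delta_0^2\asymp T(t)$, so $E_0\lesssim1$.

Let $k\ge1$ and $\delta_0\le t\le t_k\wedge\ell$. The formulas for $\widehat T(t)$ and $S_x(t)$ have the same first term and the same nonnegative kernel. They use $T$ and $S_x$ only on $[\delta_0/2,t/2]$. Hence $|\log(\widehat T(t)/S_x(t))|\le E_{k-1}$. By Proposition 10,
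$$E_k\le E_{k-1}+Ct_k^\varepsilon .$$
The sum of $t_k^\varepsilon$ over $t_k\le2\ell$ is bounded independently of $x$. Therefore
$$T_x\asymp S_x\ \text{ on }[\delta(x)/2,\ell],\qquad \Pi_x\asymp P_x\ \text{ on }(0,\ell].\tag{6.6}$$
Now (1.4) follows from Proposition 9, and (1.5) follows from (4.2) and Proposition 8(c). ∎

## 7. Proofs of the corollaries

From now on write $U_x=h_xP_x$. By (6.6), the doubling properties of Section 4 hold for $S_x$, $P_x$ and $U_x$. For $\delta(x)<t\le\ell$,
$$U_x'(t)=b\,t^{d-1}j(t)h_x(t)S_x(t),\qquad b\,t^dj(t)S_x(t)\lesssim P_x(t)\lesssim t^{-2}S_x(t).\tag{7.1}$$
Put
$$S^0_x(t)=g(x)\int_0^t\frac{s\,ds}{h_x(s)}=\frac{g(x)}{h_x(t)}\,t^2\,\Theta_x(t),\qquad I_x(t)=\int_{\delta(x)}^ts^{d+1}j(s)\Theta_x(s)\,ds.$$
The function $U_x$ is nondecreasing and at least $g(x)$. So (1.5) gives, on $[\delta(x),\ell]$,
$$S_x^0\lesssim S_x\lesssim S_x^0\,U_x/g(x).\tag{7.2}$$
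Substituting in (7.1) and integrating,
$$1+c\,bI_x(t)\le U_x(t)/g(x)\le\exp\big(CbI_x(t)\big).\tag{7.3}$$
For $x\sim y$ and $r=r(x,y)$, (C3) gives
$$\Gamma\,P_x(r)P_y(r)\asymp G\,\frac{U_x(r)U_y(r)}{g(x)g(y)},\qquad G+b\,j(r)S_x^0(r)S_y^0(r)\asymp G\,(1+bQ),\tag{7.4}$$
where $\Gamma$, $G$ and $Q$ are evaluated at $(x,y)$. For the second relation, note that $\Gamma\asymp r^{2-d}$ when $|x-y|\ge r/2$. Otherwise $\Theta_x(r)\asymp\Theta_y(r)\asymp1$, and both sides are comparable to $G$.

**Proof of Corollary 2.** (a) Suppose $g\asymp\delta$. Then $h_x(t)\asymp t\vee\delta(x)$ and $\Theta_x\asymp1$. By (7.2) and (7.3), $P_x(t)\asymp\delta(x)/t$ and $S_x(t)\asymp\delta(x)t$ for $t\ge\delta(x)$. Substituting in (1.4) gives (1.1).

Conversely, assume (1.1) for one $b$. For $t\ge\delta(x)$, take $y\in\mathcal N_x(t)$. Proposition 8 gives
$$P_x(t)\asymp t^{d-2}G_b(x,y)\asymp\delta(x)/t.$$
By (1.5), $S_x(t)\asymp t^2P_x(t)$. So (7.1) gives $U_x'\lesssim t^{1-\alpha}U_x$. Therefore $g(x)\asymp U_x(\ell)\asymp P_x(\ell)\asymp\delta(x)$.

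(b) Under (1.6), (7.3) and (7.2) give $U_x\asymp g(x)$ and $S_x\asymp S_x^0$. Then (1.4) and (7.4) give $G_b\asymp G$, uniformly in $b$.

Conversely, suppose $G_b\lesssim G$ for one $b>0$. By (1.4), (7.2) and (7.4), $Q$ is bounded and $U_x(r(x,y))\lesssim g(x)$ for all $y\neq x$. Choose $y$ with $|x-y|\ge\ell/3$. Doubling gives $U_x(\ell)\lesssim g(x)$, and (7.3) then bounds $I_x(\ell)$. ∎

**Proof of Corollary 3.** We first prove the estimate for connected admissible sets with the following property.

**(H)** There are $p_1>\alpha$ and $p_2<2$ such that for every $x$ there is $t_x\in[\delta(x),\ell]$ with
$$\frac{h_x(t)}{h_x(s)}\lesssim\Big(\frac ts\Big)^{p_2}\quad(s\le t\le t_x),\qquad \frac{h_x(t)}{h_x(s)}\gtrsim\Big(\frac ts\Big)^{p_1}\quad(t_x\le s\le t\le\ell).$$

Up to $t_x$ we have $\Theta_x\lesssim1$, so $U_x\asymp g(x)$ by (7.3). For $t>t_x$, (H) and (J) give $\int_{t_x}^ts^{d-1}j(s)h_x(s)\,ds\lesssim t^dj(t)h_x(t)$. Since $S_x$ is nondecreasing,
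$$P_x(t)\lesssim\frac{g(x)}{h_x(t)}+b\,t^dj(t)S_x(t),\qquad\delta(x)\le t\le\ell.\tag{7.5}$$
By (1.5), $S_x(t)\lesssim S_x^0(t)+\int_{\delta(x)}^ts^{1-\alpha}S_x(s)\,ds$. Gronwall's inequality gives $S_x\asymp S_x^0$.

Suppose $|x-y|\ge r/2$. Insert (7.5) for $x$ and for $y$ into the first term of (1.4). The product of the two leading terms gives $G(x,y)$. Each of the other three products gives $\lesssim bj(r)S_x(r)S_y(r)$, because $r^2g(x)/h_x(r)\lesssim S_x(r)$ and $br^{d+2}j(r)\lesssim1$. If instead $|x-y|<r/2$, the first term of (1.4) is comparable to $G(x,y)$. In all cases that term is $\gtrsim G(x,y)$. So (7.4) gives $G_b\asymp G(1+bQ)$.

*Polygons.* Put $p=\pi/\omega$. Near a vertex, compare $g$ with $\operatorname{Im}z^p$ by the classical boundary Harnack principle. This gives
$$h_x(t)\asymp(t\vee\delta(x))\,(t\vee\varrho(x))^{p-1}.$$
So (H) holds with $t_x=\ell$ if $p<2$, and with $t_x=\varrho(x)$ if $p\ge2$. The formula for $\Theta_x$ follows by integration.

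*Convex domains.* Place the origin at a boundary point nearest to $x$, and put $H=h_0$. Then $h_x(t)\asymp H(t\vee\delta(x))$. We claim that
$$\frac{H(\theta s)}{H(s)}\ge c_1\frac{H(\theta t)}{H(t)}\qquad(0<s\le t\le\ell,\ \ 0<\theta\le\kappa/2),\tag{7.6}$$
with $c_1$ independent of $\theta$.

Since $(s/t)D\subset D$, the function $f(z)=g(sz/t)$ is positive and superharmonic in $D$. Choose $y\in\mathcal N_0(t)$. By convexity and (C1), $f\gtrsim H(s)$ on $\overline B(y,\kappa t/2)$. On the boundary of this ball, $G(\cdot,y)\lesssim t^{2-d}$. The maximum principle and Lemma 5(b) give
$$f(z)\gtrsim H(s)\,t^{d-2}G(z,y)\gtrsim H(s)\,g(z)/H(t),\qquad z\in D\cap B(0,\kappa t/2).$$
Taking the supremum over $|z|<\theta t$ proves (7.6).

Fix $\alpha<p_1<p_2<2$, and then $\theta\le\kappa/2$ with $c_1\theta^{p_1}\ge\theta^{p_2}$. Let $\bar t$ be the supremum of those $t\le\ell$ for which $H(\theta t)\ge\theta^{p_1}H(t)$, with $\bar t=0$ if there are none. For $s<\bar t$, (7.6) gives $H(\theta s)\ge\theta^{p_2}H(s)$. For $t>\bar t$ we have $H(\theta t)<\theta^{p_1}H(t)$. Iterating these inequalities gives (H) with $t_x=\bar t\vee\delta(x)$. ∎

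## 8. Proof of Theorem 4

The domain alternates, over widely separated scales, between a half-plane and a sector of opening $\pi/3$.

**The domain.** Let $A=e^{11}$. Take $\sigma_1>0$ very small and define
$$\rho_k=\sigma_k^{2/(\alpha-1)},\qquad\sigma_{k+1}=\rho_k^3 .$$
Let $\omega(t)=\pi/2$ on $[\sigma_1,1]$ and on each $[A\rho_k,\sigma_k]$. Let $\omega(t)=\pi/6$ on each $[A\sigma_{k+1},\rho_k]$. In the gaps, interpolate linearly in $\log t$, so that $|t\omega'(t)|<1/10$. Put
$$D=\{te^{i\theta}:\ 0<t<1,\ |\theta|<\omega(t)\}.$$
Since $(t\sin\omega)'\ge2/5$ and $|(t\cos\omega)'|\le11/10$, the domain $D$ is Lipschitz. Take the reference point $o=1/2$, so that $g$ is harmonic in $D\cap B(0,2\sigma_1)$.

**The classical profile.** Put $H=h_0$. Uniformly in $k$,
$$\frac{H(t)}{H(s)}\asymp\frac ts\quad\text{on }[\rho_k,\sigma_k],\qquad \frac{H(t)}{H(s)}\asymp\Big(\frac ts\Big)^3\quad\text{on }[\sigma_{k+1},\rho_k].\tag{8.1}$$
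To see this, let $[r_1,r_2]$ be one of the intervals $[A\rho_k,\sigma_k]$ or $[A\sigma_{k+1},\rho_k]$. On it $\omega=\pi/(2p)$, with $p=1$ or $p=3$. By (C1) and separation of variables,
$$H(t)\asymp\int_{-\omega}^{\omega}g(te^{i\theta})\cos(p\theta)\,d\theta=H(r_1)\big(a_+(t/r_1)^p+a_-(t/r_1)^{-p}\big).$$
The values at $r_1$ and $2r_1$ show that $|a_\pm|\lesssim1$. Since $H$ is nondecreasing, the value at $Kr_1$, for a large constant $K$, shows that $a_+\gtrsim1$. Ranges of bounded ratio, including the case $r_2<Kr_1$, are covered by doubling. This proves (8.1).

**One pair of scales.** Let $x_n=\sigma_n$, a point of the positive real axis. Then $\delta(x_n)\asymp\sigma_n$, $\delta(x_n)\le\sigma_n$, and $h_{x_n}\asymp H$ on $[\sigma_n,\ell]$. Drop the subscript $x_n$, and put $\widetilde S(t)=\int_0^tsP(s)\,ds$. By (1.5), $\widetilde S\asymp S$ on $[\sigma_n,\ell]$. We claim that
$$\widetilde S(\sigma_k)\asymp\frac b{\sigma_k}\,\widetilde S(\sigma_{k+1})\qquad\text{if }k<n\text{ and }\sigma_k\le b\le b_0,\tag{8.2}$$
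with constants independent of $k$, $n$ and $b$.

Write $\sigma=\sigma_{k+1}$, $\rho=\rho_k$ and $Z=\widetilde S(\sigma)$. On $[\sigma,\rho]$, (7.1) and (8.1) give
$$P(t)\lesssim Z\sigma t^{-3}+b\,t^{-\alpha}\widetilde S(t).$$
By Gronwall's inequality, $\widetilde S\asymp Z$ on $[\sigma,\rho]$. Since $\sigma=\rho^3$ and $b\ge\rho^\alpha$, this bound and (7.1) give $P(\rho)\asymp b\rho^{-\alpha}Z$.

On $[\rho,\sigma_k]$, (8.1) and the monotonicity of $U$ give $\widetilde S(t)\lesssim Z+t^2P(t)$. So
$$U'(t)\lesssim bZ\,H(t)\,t^{-1-\alpha}+t^{1-\alpha}U(t).$$
Because $\alpha>1$, the integral of the first term is $\lesssim bZH(\rho)\rho^{-\alpha}\asymp U(\rho)$. Gronwall's inequality gives $U\asymp U(\rho)$ on this interval, so $P(t)\asymp P(\rho)\rho/t$. Hence
$$\widetilde S(\sigma_k)\asymp Z\,(1+b\rho^{1-\alpha}\sigma_k)=Z\,(1+b/\sigma_k).$$
This proves (8.2).

**Conclusion.** Fix $\beta<\beta'$ and take $b_0=e^{\beta'}$. For $s\le\beta'$, let $f_n(s)$ be the value of $\log S_{x_n}(\ell)$ at $b=e^s$. Since $S_{x_n}(\ell)$ is a polynomial in $b$ with nonnegative coefficients, $f_n$ is convex.

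Start from $S_{x_n}(\sigma_n)\asymp\sigma_n^2$ and multiply the estimates (8.2). Use doubling for the finitely many scales with $\sigma_k>e^s$. With $A_n=\sigma_n^2\prod_{k<n}\sigma_k^{-1}$, we get
$$|f_n(s)-ns-\log A_n|\le C_1n+C(s),$$
where $C_1>0$ does not depend on $s$ or $n$. Therefore
$$f_n(\beta)-f_n(\beta-4C_1)\ge2C_1n-O(1)\to\infty.$$
By convexity, $f_n(\beta')-f_n(\beta)\to\infty$.

By (6.6), $S_{x_n}(\ell)\asymp\int_DG_b(x_n,y)\,dy$. So for $b=e^\beta$ and $b'=e^{\beta'}$,
$$\frac{\int_DG_{b'}(x_n,y)\,dy}{\int_DG_b(x_n,y)\,dy}\to\infty,$$
and $G_{b'}/G_b$ is unbounded.

The last assertion of the theorem follows because a polynomial of degree $N$ with nonnegative coefficients grows by a factor of at most $(b'/b)^N$ between $b$ and $b'$. ∎
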